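# Torsion zero-cycles on Severi–Brauer flag varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a Severi–Brauer flag variety of a central simple algebra of index $n$, and let $d$ be the greatest common divisor of $n$ and the reduced dimensions in the flag. We show that the group $A_0(X)$ of zero-cycles of degree zero can be nonzero, which answers a question of C-Ramachandran and Hogadi. We also find the optimal annihilator for every pair $(n,d)$. Over any field, $A_0(X)$ is killed by the product of the primes $p$ with $p^2\mid d$ and $p\mid n/d$, and this bound is always attained. Finally, we compute $A_0(X)$ for every $X$ over $\mathbb C((t_1))\cdots((t_r))$, in terms of partitions.

## 1. Introduction

Let $A$ be a central simple algebra of index $n$ over a field $F$. Let $X=\mathrm{SB}_{n_1,\dots,n_\ell}(A)$ be the variety of flags of right ideals of reduced dimensions $n_1<\dots<n_\ell$. These are the projective homogeneous varieties of the simple groups of inner type A. Put
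$$d=\gcd(n,n_1,\dots,n_\ell),\qquad A_0(X)=\ker\big(\deg:\mathrm{CH}_0(X)\to\mathbb Z\big).$$
The group $A_0(X)$ is the torsion subgroup of $\mathrm{CH}_0(X)$.

### Known results

- Panin proved that $A_0(X)=0$ for Severi–Brauer varieties, the case $d=1$ (see [Kr1]).
- Krashen [Kr1] proved vanishing for $d=2$ when $A$ has exponent $2$ or index $4$, under a restriction on the characteristic.
- Chernousov and Merkurjev [CM] proved vanishing in all characteristics for $d=1$, and for $d=2$ when $4\nmid\exp A$.
- Krashen [Kr2] bounded the torsion for algebras of exponent $2$.
- C-Ramachandran and Hogadi [CH] obtained the best general bound: $A_0(X)$ is killed by $\gcd(d,n/d)$. They showed that it is killed by $2$ when $d=4$ and $4\nmid \exp A$. They also treat local and global fields.

Torsion in $\mathrm{CH}_0$ is known to occur for other groups, for instance in Vishik's example of an orthogonal Grassmannian [Kr1, §1]. For Severi–Brauer flag varieties no example was known, and [CH, Question 1.1] asks whether $A_0(X)$ is always zero.

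### New results

For $d\mid n$, define the squarefree integer
$$\varepsilon(n,d)=\prod_{p\ \text{prime},\ \ p^2\mid d,\ \ p\mid n/d}p .$$

**Theorem A.** *Let $F$ be any field.*

1. *The group $A_0(X)$ is killed by $\varepsilon(n,d)$. In particular, it vanishes if $d$ is squarefree or $n$ is cube-free.*
2. *If $4\nmid\exp A$ and $8\nmid d$, then $A_0(X)$ has no $2$-torsion.*

For $n=p^a$ and $d=p^b$ with $0<b<a$, this replaces the bound $p^{\min(b,a-b)}$ by $p$, and by $1$ when $b=1$.

Now let $k$ be algebraically closed of characteristic $0$, and let $F=k((t_1))\cdots((t_r))$. The absolute Galois group of $F$ is $\Gamma\cong\widehat{\mathbb Z}^r$. The Brauer group $\mathrm{Br}(F)\cong H^2(\Gamma,\mathbb Q/\mathbb Z)$ is the group of continuous alternating pairings $\Gamma\times\Gamma\to\mathbb Q/\mathbb Z$.

Divide $\Gamma$ by the radical of the pairing attached to $A$. The $p$-part of the quotient is $\bigoplus_i(\mathbb Z/p^{\lambda_i})^2$ for a unique partition $\lambda=(\lambda_1\ge\lambda_2\ge\cdots)$, which we call the *$p$-type* of $A$. For example, the product of symbol algebras $\bigotimes_i(t_{2i-1},t_{2i})_{p^{\lambda_i}}$ has $p$-type $\lambda$. For partitions, $\mu\subset\lambda$ means that $\mu_i\le\lambda_i$ for all $i$.

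**Theorem B.** *Let $F=k((t_1))\cdots((t_r))$ be as above. Let $N_p$ be the number of partitions of $v_p(d)$ contained in the $p$-type of $A$. Then*
$$A_0(X)\cong\bigoplus_p(\mathbb Z/p)^{N_p-1}.$$
*If $n$ is a power of $p$, then $\mathrm{CH}_0(X)$ is generated by the closed points of degree $n/d$. Two such points are rationally equivalent if and only if $A$ has the same $p$-type over their residue fields.*

**Corollary C.**

1. *Let $d\mid n$ and $\varepsilon=\varepsilon(n,d)$. The algebra $A=(t_1,t_2)_{n/\varepsilon}\otimes(t_3,t_4)_\varepsilon$ over $\mathbb C((t_1))\cdots((t_4))$ has index $n$, and $A_0(\mathrm{SB}_d(A))\cong\mathbb Z/\varepsilon$. Thus Theorem A(1) is optimal for every pair $(n,d)$.*
2. *Let $p$ be any prime, $F=\mathbb Q(\zeta_{p^2})(t_1,\dots,t_4)$ and $A=(t_1,t_2)_{p^2}\otimes(t_3,t_4)_p$. Then $\mathrm{SB}_{p^2}(A)$ has closed points with residue fields $F(\sqrt[p]{t_1})$ and $F(\sqrt[p]{t_3})$, and these points are not rationally equivalent.*
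3. *For every prime $p$, there is an algebra $A$ of degree $p^3$ over some field such that $A_0(\mathrm{SB}_{p^2}(A))$ is infinite.*

For $p=2$, the algebra in (2) has index $8$ and exponent $4$. By Theorem A, there is no example of smaller index, and none of index $8$ and exponent $2$. We do not decide whether $A_0(X)$ vanishes for all algebras of prime exponent.

### Methods and credit

For Theorem A we construct a canonical zero-cycle and measure its failure to commute with transfers. For Theorem B we specialize rational equivalences to curves with a finite abelian group action, and then compare the stabilizers of points on such a curve.

The use of classes of fields comes from [CM], and the use of rational families of subfields comes from [Kr1]. Passing from rational points to fixed points of finite abelian groups follows [RY]; see [ReS] and [ORS] for recent applications over iterated Laurent series fields. The description of algebras over these fields by symplectic modules is classical [TW].

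The example in Corollary C(2) for $p=2$ was suggested by the $4$-fold Pfister form that Rost, Serre and Tignol [RST] attach to an algebra of degree $4$. Our proofs do not use that invariant.

## 2. Classes of fields and pencils

Let $\alpha\in\mathrm{Br}(F)$ be the class of $A$, and let $D$ be the division algebra in this class. We use the following standard facts.

- For a finite extension $L/F$, the index of $\alpha$ divides $[L:F]\operatorname{ind}\alpha_L$. Equality holds if and only if $L$ embeds in $D$.
- For any extension $L/F$, we have $X(L)\ne\emptyset$ if and only if $\operatorname{ind}\alpha_L\mid d$. In that case $X_L$ is rational, so $\deg:\mathrm{CH}_0(X_L)\to\mathbb Z$ is an isomorphism. See [Bl] and [MPW, §5].

For any integer $d\ge1$, call a field extension $L/F$ *$d$-admissible* if $\operatorname{ind}\alpha_L\mid d$. Put $X_d=\mathrm{SB}_d(A')$, where $A'$ is any algebra of class $\alpha$ and degree at least $d$.

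If $L/F$ is finite and $X(L)\neq\emptyset$, all $L$-points of $X_L$ have the same class. Let $[L]\in\mathrm{CH}_0(X)$ be the push-forward of this class. The classes $[L]$ generate $\mathrm{CH}_0(X)$.

**Lemma 2.1.** *Let $X$ and $X'$ be Severi–Brauer flag varieties such that $X(L)\ne\emptyset$ implies $X'(L)\neq\emptyset$ for every extension $L/F$. Then $[L]\mapsto[L]$ defines a degree-preserving homomorphism $\iota:\mathrm{CH}_0(X)\to\mathrm{CH}_0(X')$. It commutes with restriction and transfer along finite separable extensions.*

*Proof.* Let $C$ be the normalization of an integral curve in $X$, and let $f\in F(C)^\times$. Since $X'(F(C))\ne\emptyset$, there is a morphism $C\to X'$. Pushing forward $\operatorname{div} f$ gives $\sum_x\operatorname{ord}_x(f)[F(x)]=0$ in $\mathrm{CH}_0(X')$. So $\iota$ is well defined. The compatibilities are clear on generators. ∎

In particular $\mathrm{CH}_0(X)\cong\mathrm{CH}_0(X_d)$. For $e\mid d$ there is a map $\iota:\mathrm{CH}_0(X_e)\to\mathrm{CH}_0(X_d)$.

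For the rest of this section, $F$ has characteristic $0$. We identify finite étale $F$-schemes with finite Galois sets. Such a scheme $Z$ is *$d$-admissible* if all its residue fields are. It then has a class $[Z]=\sum_{z\in Z}[F(z)]\in\mathrm{CH}_0(X_d)$. If $Z$ is $d$-admissible and $Z'\to Z$ has constant degree $j$, then
$$[Z']=j[Z].\tag{2.1}$$

For a finite extension $L/F$, let $\binom Lj$ be the Galois set of $j$-element subsets of $\mathrm{Hom}_F(L,\bar F)$. We write $\binom{L/F}{j}$ when the base field needs to be named. We claim that
$$L\text{ is $c$-admissible}\ \Longrightarrow\ \binom Lj\text{ is $jc$-admissible}.\tag{2.2}$$
Indeed, a point with residue field $E$ gives a quotient $\prod E_i$ of $L\otimes_FE$ of degree $j$ over $E$. Each field $E_i$ contains $L$, so $\operatorname{ind}\alpha_E$ divides each $c[E_i:E]$. It therefore divides their sum $cj$.

**Lemma 2.2 (pencils).** *Let $n=mc$. Let $\mathcal L\subset D[t]$ be a commutative $F[t]$-subalgebra of rank at most $m$. Suppose that its images $L_0,L_1\subset D$ at $t=0,1$ have degree $m$ over $F$. Then for $1\le j\le m$,*
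$$\left[\binom{L_0}j\right]=\left[\binom{L_1}j\right]\quad\text{in }\mathrm{CH}_0(X_{jc}).$$
*In particular $[L_0]=[L_1]$ in $\mathrm{CH}_0(X_c)$.*

*Proof.* The $F[t]$-module $\mathcal L$ is free. Its rank must be $m$, and its fibres at $0$ and $1$ are $L_0$ and $L_1$. So $\mathcal L$ is étale over an open set $V\subset\mathbb A^1$ containing $0$ and $1$. Its generic fibre is a subfield of degree $m$ of the division algebra $D\otimes F(t)$, and is therefore $c$-admissible.

Let $Z\to V$ be the finite étale cover formed by the $j$-element subsets of the fibres of $\operatorname{Spec}\mathcal L$. By (2.2) over $F(t)$, the smooth completion of $Z$ maps to $X_{jc}$. Push forward the divisor of $t/(t-1)$. ∎

## 3. Proof of Theorem A

### 3.1. Reductions

We may assume $X=\mathrm{SB}_d(D)$.

We first reduce to characteristic $0$. If $F$ has positive characteristic, choose a complete discrete valuation ring $\mathcal O$ of characteristic $0$ with residue field $F$. Then $\mathrm{Br}(\mathcal O)=\mathrm{Br}(F)$, and $D$ lifts to an Azumaya $\mathcal O$-algebra $\mathcal D$ [Gr, §6]. The generic fibre $\widetilde D$ is a division algebra with the same degree and exponent as $D$.

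The specialization map $\mathrm{CH}_0(\mathrm{SB}_d(\widetilde D))\to\mathrm{CH}_0(X)$ of [Fu, §20.3] preserves degrees. It is also surjective. Indeed, $\mathrm{SB}_d(\mathcal D)$ is smooth and $\mathcal O$ is henselian, so lifting a regular system of parameters at a closed point of $X$ gives a finite flat $\mathcal O$-scheme that specializes to that point. The map is therefore surjective on $A_0$, and we may assume $\operatorname{char}F=0$.

Next fix a prime $p$. By the transfer argument, the $p$-primary part of $A_0(X)$ injects into $A_0(X_{F'})$, where $F'$ is the fixed field of a Sylow $p$-subgroup of the absolute Galois group. Passing to $F'$ replaces $n$, $d$ and $\exp A$ by their $p$-parts. If $p\nmid n/d$, then $X(F')\ne\emptyset$ and $A_0(X_{F'})=0$.

For the rest of §3, then, $F$ is a *$p$-special* field of characteristic $0$, meaning that its absolute Galois group is a pro-$p$ group. Such a field contains a primitive $p$-th root of unity $\zeta$. Every finite extension of it is a tower of cyclic extensions of degree $p$, and all indices are powers of $p$. For a finite extension $E/F$, put
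$$C_d(E)=\mathrm{CH}_0((X_d)_E)\otimes\mathbb Z_{(p)},\qquad T_d(E)=\ker\big(\deg:C_d(E)\to\mathbb Z_{(p)}\big)=A_0((X_d)_E).$$
Theorem A follows from the next statement.

**Theorem 3.1.** *Let $F$ be $p$-special of characteristic $0$.*

- (a) *$pT_d(F)=0$ for every power $d$ of $p$.*
- (b) *$T_1(F)=T_p(F)=0$.*
- (c) *If $p=2$ and $2\alpha=0$, then $T_4(F)=0$.*

### 3.2. The canonical cycle and its defects

Let $d$ be a power of $p$, and suppose first that $d\le n$. Let $M_0=F(z_0)$ and $M_1=F(z_1)$ be maximal subfields of $D$. Lemma 2.2 applies to $F[t][(1-t)z_0+tz_1]$ and gives $\left[\binom{M_0}d\right]=\left[\binom{M_1}d\right]$.

By Lucas' theorem, $\binom{n-1}{d-1}\equiv1\pmod p$. Hence
$$\theta_d(F)=\binom{n-1}{d-1}^{-1}\left[\binom Md\right]\in C_d(F)$$
is defined and is independent of the maximal subfield $M$. It has degree $n/d$. For $d\ge n$, put $\theta_d(F)=[F]$. The two definitions agree when $d=n$. We define $\theta_d(E)$ in the same way over each finite extension $E$, using the division algebra of $\alpha_E$.

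Let $K/F$ have degree $p$. If $n\le d$, or if $D_K$ is a division algebra, then $\theta_d(K)$ is the restriction of $\theta_d(F)$. In these cases $\operatorname{tr}_{K/F}\theta_d(K)=p\,\theta_d(F)$.

In the remaining case, $n>d$ and $K$ embeds in $D$. We then define the *defect*
$$\delta_d(K/F)=\theta_d(F)-\operatorname{tr}_{K/F}\theta_d(K)\in T_d(F).$$

**Lemma 3.2.** *The group $T_d(F)$ is generated by the elements $\operatorname{tr}_{E/F}\delta_d(K/E)$, with $E/F$ finite.*

*Proof.* Let $T'$ be the subgroup they generate. If $L/F$ is finite and $d$-admissible, then $[L]=\operatorname{tr}_{L/F}\theta_d(L)$. Descending a tower of degree $p$ extensions from $L$ to $F$, we find $[L]\in\mathbb Z\theta_d(F)+T'$. Thus $C_d(F)=\mathbb Z_{(p)}\theta_d(F)+T'$. Taking degrees gives $T_d(F)=T'$. ∎

Choosing $M\supset K$ shows that $\delta_1(K/F)=[M]-[M]=0$. Hence $T_1=0$, which is Panin's theorem.

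Now let $d=pe<n$. Let $K\subset M\subset D$, where $[K:F]=p$ and $M$ is a maximal subfield. Put
$$Z=\binom{M/K}{e},\qquad Q=R_{K/F}(Z),$$
where $R_{K/F}$ is Weil restriction. By (2.2), $Z$ is $e$-admissible.

The set $\mathrm{Hom}_F(M,\bar F)$ is the union of $p$ blocks $S_1,\dots,S_p$ of size $n/p$, one for each embedding of $K$. The Galois group permutes the blocks through a cyclic group of order $p$. The set $Q$ is the part of $\binom Md$ formed by the subsets that meet every block in $e$ elements.

**Lemma 3.3.** *We have $\delta_d(K/F)\equiv[Q]$ modulo $\iota C_e(F)$.*

*Proof.* A finite $d$-admissible extension of $F$ is either $e$-admissible or has an $e$-admissible extension of degree $p$. Hence $pC_d(F)\subset\iota C_e(F)$. We may therefore ignore the normalizing factors in $\theta_d$, which are $1$ modulo $p$.

Split $\binom Md$ into three Galois-stable parts. The subsets contained in one block form $\binom{M/K}d$. Since $M$ is a maximal subfield of the centralizer of $K$, this part contributes $\operatorname{tr}_{K/F}\theta_d(K)$. The second part is $Q$.

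Let $I$ be any other subset. The function $i\mapsto|I\cap S_i|$ is not constant, so the stabilizer of $I$ fixes every block. It therefore stabilizes a set $I\cap S_i$ of some size $j$ with $0<j<d$. By (2.2), the index of $\alpha$ over the residue field of $I$ divides $j$. This index is a power of $p$, so it divides $e$. Thus the class of the third part lies in $\iota C_e(F)$. ∎

*Proof of Theorem 3.1(a).* We use induction on $d$, for all $p$-special fields at once. The case $d=1$ is done. By Lemma 3.2, it suffices to show that $p\,\delta_d(K/F)=0$.

The scheme $Q\times_F\operatorname{Spec}K$ maps to $Q$ with degree $p$. It also maps to $Z$, with degree $\binom{n/p}{e}^{p-1}$. The latter number is divisible by $p$, since $0<e<n/p$. By (2.1),
$$p[Q]=\binom{n/p}{e}^{p-1}[Z]\in p\,\iota C_e(F).$$
Lemma 3.3 now gives $p\,\delta_d(K/F)=p\,\iota(z)$ for some $z\in C_e(F)$. Taking degrees shows that $z\in T_e(F)$. By induction $pz=0$. ∎

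### 3.3. The vanishing statements

**Lemma 3.4.** *Let $d=pe$. Suppose that $T_e(E)=0$ for all finite $E/F$, and that $T_d(E)=0$ for all finite $E/F$ with $\operatorname{ind}\alpha_E=pd$. Then $T_d(F)=0$.*

*Proof.* The hypotheses pass to finite extensions, so it suffices to show that $\delta_d(K/F)=0$. We keep the notation of Lemma 3.3.

The scheme $Z$ is $e$-admissible and the field $K$ is not. So each residue field of $Z$ is a proper extension of $K$, and has degree $p$ over some subfield containing $K$. These subfields define a $K$-morphism $Z\to Z'$ of degree $p$, with $Z'$ being $d$-admissible.

Weil restriction gives a morphism $Q\to Q'=R_{K/F}(Z')$ of degree $p^p$. Since $Q'\times_F\operatorname{Spec}K$ maps to $Z'$, the scheme $Q'$ is $pd$-admissible.

Consider a point of $Q'$ with residue field $E$. Then $T_d(E)=0$, either by hypothesis or because $X_d(E)\ne\emptyset$. The degree of $\theta_e(E)$ divides $p^2$, and the fibre of $Q$ over the point has degree $p^p$. So the class of this fibre in $C_d(E)$ is a multiple of $\iota\theta_e(E)$.

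Summing over $Q'$ gives $[Q]\in\iota C_e(F)$. By Lemma 3.3, $\delta_d(K/F)\in\iota T_e(F)=0$. ∎

Lemma 3.4 reduces (b), and then (c), to the following two cases.

- **Case I:** $d=p$ and $n=p^2$.
- **Case II:** $p=2$, $d=4$, $n=8$ and $2\alpha=0$.

In Case II we use three facts about symplectic involutions on $D$ [KMRT, (4.14), (2.7) and §2.A].

- Every subfield of degree $4$ is fixed pointwise by some symplectic involution, because its centralizer has even degree.
- If $\sigma$ is symplectic, the symplectic involutions are the maps $\operatorname{Int}(g)\circ\sigma$ with $0\neq g\in\mathrm{Sym}(D,\sigma)$. The space of symmetric elements of $\operatorname{Int}(g)\circ\sigma$ is $g\,\mathrm{Sym}(D,\sigma)$.
- A symmetric element has degree at most $4$, since it satisfies its Pfaffian polynomial.

**Proposition 3.5.** *In Cases I and II, all subfields $K\subset D$ of degree $p$ have the same class in $C_d(F)$.*

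*Proof.* For $x\in D\setminus F$ with $x^p\in F$, put $D_x=\{y\in D: yx=\zeta xy\}$. If $y\in D_x$ is nonzero, then $y^p$ commutes with $x$ and $y$ does not.

*Step 1. The field $K$ lies in a subfield $M\subset D$ that is Galois over $F$ with group $(\mathbb Z/p)^2$.* (Compare [RoS].)

Write $K=F(x)$ with $x^p\in F$. Over $\bar F$, the matrix $x$ has $p$ eigenspaces, each of dimension $n/p\ge2$. An element of $D_x\otimes\bar F$ is an arbitrary cyclic chain of linear maps between these eigenspaces, so its $p$-th power need not be scalar. As $F$ is infinite, some $y\in D_x$ has $y^p\notin F$.

Let $L\subset F(y^p)$ be a subfield of degree $p$. It commutes with $K$. It differs from $K$, because $y$ centralizes it. Take $M=KL$.

*Step 2. The $p+1$ subfields of degree $p$ of such a field $M$ all have the same class.*

Let $L_0$ and $L_1$ be two of them. Let $F(x)$ be a third, with $x^p\in F$. In Case I, put $\Sigma=D$. In Case II, put $\Sigma=\mathrm{Sym}(D,\sigma)$, where $\sigma$ is a symplectic involution fixing $M$ pointwise. In both cases, the elements of $\Sigma$ have degree at most $p^2$ over $F$. Likewise, the elements of $\Sigma\otimes F(t)$ have degree at most $p^2$ over $F(t)$.

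By the Skolem–Noether theorem, there is a nonzero $y_i\in D_x$ centralizing $L_i$, for $i=0,1$. We can take $y_i\in\Sigma$. Indeed, in Case II the space of elements of $D_x$ centralizing $L_i$ is $\sigma$-stable, and if $y_i$ is skew-symmetric then $y_ix$ is symmetric.

We now have fields
$$L_i\subset L_i(y_i^p)\subsetneq L_i(y_i)\subset\Sigma .$$
The degree bound forces $y_i^p\in L_i$. The $p$-th powers span $L_i$ over $F$. So after multiplying $y_i$ by an element of $L_i^\times$, we may assume $F(y_i^p)=L_i$.

Put $y=(1-t)y_0+ty_1$. It has degree at most $p^2$ over $F(t)$, and $yx=\zeta xy$. Hence $F(t)(y^p)$ is a proper subfield of $F(t)(y)$, and so has degree at most $p$. Lemma 2.2, applied to $F[t][y^p]$, gives $[L_0]=[L_1]$.

*Step 3. The class $\left[\binom Mp\right]\in C_d(F)$ is the same for all subfields $M\subset D$ of degree $p^2$.*

In Case I this was shown in §3.2. In Case II we use Pfaffians, as in [Kr1]. For $i=0,1$, let $M_i=F(z_i)$ have degree $4$, with $z_i$ symmetric for a symplectic involution $\sigma_i$. Write $\sigma_1=\operatorname{Int}(g)\circ\sigma_0$ with $g\in\mathrm{Sym}(D,\sigma_0)$. The element
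$$z=(1-t+tg)\big((1-t)z_0+tg^{-1}z_1\big)$$
is symmetric for the symplectic involution $\operatorname{Int}(1-t+tg)\circ\sigma_0$ of $D\otimes F(t)$. So it has degree at most $4$. Its values at $t=0,1$ are $z_0,z_1$. Apply Lemma 2.2 to $F[t][z]$ with $j=2$.

*Conclusion.* Choose $M\supset K$ as in Step 1. The stabilizer of a $p$-element subset of $(\mathbb Z/p)^2$ has order $1$ or $p$. So every residue field of $\binom Mp$ is $M$ or a subfield of degree $p$. We have $[M]=p[K]$, so Step 2 and a comparison of degrees give
$$\left[\binom Mp\right]=\binom{p^2-1}{p-1}[K].$$
The coefficient is a unit in $\mathbb Z_{(p)}$. The left side does not depend on $K$, by Step 3. ∎

*Proof of Theorem 3.1(b) and (c).* We may assume that we are in Case I or Case II. Fix a subfield $K\subset D$ of degree $p$. Let $L/F$ be finite and $d$-admissible.

In a tower of degree $p$ extensions from $F$ to $L$, let $E\subset E'$ be the first step at which the index of $\alpha$ drops. Then $D_E$ is a division algebra. Both $E'$ and $K\otimes_FE$ embed in it as subfields of degree $p$. By Proposition 3.5 over $E$,
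$$[L]=[L:E']\,[E']=[L:E']\,[K\otimes_FE]\in\mathbb Z[K].$$
Thus $C_d(F)=\mathbb Z_{(p)}[K]$, and $T_d(F)=0$. ∎

This proves Theorem A.

## 4. Iterated Laurent series: generators

In §§4 and 5, $F=k((t_1))\cdots((t_r))$, with $k$ algebraically closed of characteristic $0$.

We first reduce to one prime. Let $\alpha_p$ be the $p$-primary part of $\alpha$, and let $d_p$ be the $p$-part of $d$. Lemma 2.1 gives a map $\iota$ from $\mathrm{CH}_0(X)$ to the corresponding group for $(\alpha_p,d_p)$. It becomes an isomorphism over an extension of degree prime to $p$ that splits $\alpha-\alpha_p$. By restriction and transfer, $\iota\otimes\mathbb Z_{(p)}$ is an isomorphism over $F$.

So we assume that $n$ is a power of $p$, that $d=p^b$, and that $X=\mathrm{SB}_d(D)$. Put $m=n/d$.

### 4.1. The symplectic module

Let $G$ be the quotient of $\Gamma$ by the radical of the pairing attached to $\alpha$. It is a finite abelian $p$-group, written additively, with a nondegenerate alternating pairing $\omega:G\times G\to\mathbb Q/\mathbb Z$. It is an orthogonal sum of planes
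$$\langle a_i,b_i\rangle\cong(\mathbb Z/p^{\lambda_i})^2,\qquad\omega(a_i,b_i)=p^{-\lambda_i}.$$
We call $\lambda$ the *type* of $G$. The *type* of an isotropic subgroup $W$ is the type of the symplectic module $W^\perp/W$.

Fix an embedding $\psi:\mathbb Q/\mathbb Z\to k^\times$. Let $U$ be the Heisenberg representation of $G$ over $k$. It has dimension $|G|^{1/2}$, and $\mathrm{End}(U)$ has a basis of invertible operators $\Pi_g$, for $g\in G$, with
$$\Pi_g\Pi_h\in k^\times\Pi_{g+h},\qquad \Pi_g\Pi_h=\psi(\omega(g,h))\,\Pi_h\Pi_g .$$
For a subgroup $H\subset G$, the operators $\Pi_h$ with $h\in H$ span a twisted group algebra. This algebra is semisimple, and all its simple modules have dimension
$$i(H)=[H:H\cap H^\perp]^{1/2}.$$

Twist $\mathrm{End}(U)$ by the homomorphism $\Gamma\to G\to\mathrm{PGL}(U)$. The result is a central simple $F$-algebra of class $\alpha$, up to a sign convention that plays no role here.

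Its variety of ideals of reduced dimension $j$ is the twist of the Grassmannian $\mathrm{Gr}(j,U)$. Let $L/F$ be finite, and let $H\subset G$ be the image of its absolute Galois group. Then the twist has an $L$-point if and only if $H$ fixes a $k$-point of $\mathrm{Gr}(j,U)$. Indeed, the henselian valuation of $F$ extends uniquely to $\bar F$, with residue field $k$. Both the inclusion of $k$-points into $\bar F$-points and the reduction of $\bar F$-points to $k$-points are equivariant for the twisted action.

An $H$-fixed point exists exactly when $i(H)\mid j$. Therefore $\operatorname{ind}\alpha_L=i(H)$. In particular $|G|=n^2$, and the twisted algebra is $D$. The variety $X$ is the twist of
$$Y=\mathrm{Gr}(d,U).$$

Call a subgroup of $G$ *special of type $\mu$* if it equals $W^\perp$ for an isotropic subgroup $W$ of order $m$ and type $\mu$. Special subgroups have index $m$ in $G$. For any subgroup $H$, a maximal isotropic subgroup of $H^\perp$ has order $\big(|H^\perp|\,|H\cap H^\perp|\big)^{1/2}=n/i(H)$. Consequently
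$$Y^H\ne\emptyset\iff i(H)\mid d\iff H\text{ lies in a special subgroup}.\tag{4.1}$$

For $v\in G$, Kummer theory gives $c_v\in\bar F^\times$ such that $x_v=\Pi_v\otimes c_v$ is invariant under the twisted action. The elements $x_v$ form an $F$-basis of $D$, with
$$x_vx_w\in F^\times x_{v+w},\qquad x_vx_w=\psi(\omega(v,w))\,x_wx_v.\tag{4.2}$$
For $W$ isotropic, the subfield $L_W=\bigoplus_{w\in W}Fx_w$ is isomorphic to $F(c_w:w\in W)$. This is the fixed field of the preimage of $W^\perp$ in $\Gamma$. The $p$-type of $\alpha$ over $L_W$ is therefore the type of $W$.

By (4.1), every finite $d$-admissible extension of $F$ contains a field $L_W$ with $|W|=m$. Hence the classes $[L_W]$, for $W$ isotropic of order $m$, generate $\mathrm{CH}_0(X)$.

### 4.2. Subgroups of the same type give the same class

For $u\in G$ of order $q$, define the *transvection*
$$\tau_u(v)=v+\big(q\,\omega(v,u)\big)u .$$
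Here $\omega(v,u)\in\frac1q\mathbb Z/\mathbb Z$, and $q\,\omega(v,u)$ is read in $\mathbb Z/q$. Expanding $\omega(\tau_uv,\tau_uv')$ shows that $\tau_u$ is an isometry.

The next two results hold for any division algebra with a basis as in (4.2), over any field containing $k$. We use this in the induction below.

**Lemma 4.1.** *If $W$ is isotropic of order $m$, then $[L_W]=[L_{\tau_uW}]$ for every $u\in G$.*

*Proof.* Put $W'=W\cap u^\perp$. The group $W/W'$ is cyclic of some order $s\mid q$, generated by an element $w\in W$ with $\omega(w,u)=1/s$. Then $\tau_uW=\langle W',\,w+(q/s)u\rangle$.

Let $\eta=\psi(1/q)$, and put
$$y=\prod_{j=0}^{q/s-1}\big(1-t+t\eta^jx_u\big)\cdot x_w\in D[t].$$
This element commutes with $L_{W'}$. Since $x_wx_ux_w^{-1}=\eta^{q/s}x_u$ and $x_u^q\in F$, we have
$$y^s=\prod_{j=0}^{q-1}\big(1-t+t\eta^jx_u\big)\cdot x_w^s\in F[t]\,x_w^s\subset L_{W'}[t].$$
So the algebra $L_{W'}[t][y]$ is commutative of rank at most $m$. Its images at $t=0$ and $t=1$ are $L_W$ and $L_{\tau_uW}$. Apply Lemma 2.2. ∎

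For a partition $\mu\subset\lambda$ of $b$, put $W_\mu=\bigoplus_i\langle p^{\mu_i}a_i\rangle$. This subgroup is isotropic of order $m$ and type $\mu$. Write $[\mu]=[L_{W_\mu}]$.

**Proposition 4.2.** *If $W$ is isotropic of order $m$ and type $\mu$, then $\mu\subset\lambda$ and $[L_W]=[\mu]$.*

*Proof.* We use induction on $m$. The case $m=1$ is trivial.

Choose $w\in W$ of order $p$, and write $w=p^{h-1}u$ with $h$ maximal. Then $w\notin p^hG=G[p^h]^\perp$. So there is $u'\in G[p^h]$ with $\omega(w,u')\ne0$. The subgroup $\langle u,u'\rangle\cong(\mathbb Z/p^h)^2$ is nondegenerate, hence an orthogonal summand of $G$. Thus $h$ is a part of $\lambda$.

Let $i$ be the last index with $\lambda_i=h$, and put $w_i=p^{h-1}a_i$. A group is not the union of two proper subgroups, so we may choose $u'\in G[p^h]$ with both $\omega(w,u')\ne0$ and $\omega(w_i,u')\ne0$. Then $u'-u$ has order $p^h$, and
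$$\tau_{u'-u}(w)=w+j\,(p^{h-1}u'-w)\quad\text{with }p\nmid j .$$
So a power of $\tau_{u'-u}$ carries $w$ to $p^{h-1}u'$. In the same way, a power of $\tau_{u'-a_i}$ carries $w_i$ to $p^{h-1}u'$. By Lemma 4.1, we may therefore assume $w=w_i$.

The symplectic module $G'=w^\perp/\langle w\rangle$ has type $\lambda'$, obtained from $\lambda$ by lowering $\lambda_i$ by one. The centralizer of $K=F(x_w)$ in $D$ represents $\alpha_K$, and it has a $K$-basis as in (4.2) indexed by $G'$. The subgroup $W/\langle w\rangle\subset G'$ is isotropic of order $m/p$ and type $\mu$.

By induction, $\mu\subset\lambda'\subset\lambda$. In particular $\mu_i\le h-1$, so $w\in W_\mu$. By induction again, $L_W$ and $L_{W_\mu}$ have the same class in $\mathrm{CH}_0(X_K)$. Now transfer to $F$. ∎

Thus $\mathrm{CH}_0(X)$ is generated by the $N_p$ classes $[\mu]$, each of degree $m$.

## 5. Iterated Laurent series: independence

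We now show that the classes $[\mu]$ are linearly independent in $\mathrm{CH}_0(X)/p$.

### 5.1. Equivariant specialization

Let $F'=k((\pi_1))\cdots((\pi_r))$ with $\pi_i^n=t_i$, and let $\Delta=\mathrm{Gal}(F'/F)$. The group $\Delta$ multiplies each $\pi_i$ by roots of unity, and it acts on $Y$ through the surjection $\Delta\to G$. We have $X_{F'}=Y_{F'}$, with the diagonal action of $\Delta$.

Let $E$ be one of the fields $k((\pi_1))\cdots((\pi_j))$, with $0\le j\le r$. Define $\mathrm{Rel}(E)\subset Z_0(Y_E)^\Delta$ to be the subgroup generated by the cycles
$$\sum_{\gamma\in\Delta/H}\gamma_*\operatorname{div}_C(f).\tag{5.1}$$
Here $H\subset\Delta$ is a subgroup, $C\subset Y_E$ is an $H$-stable integral curve, and $f\in E(C)^\times$ satisfies $h(f)\in k^\times f$ for all $h\in H$.

The pull-back to $Y_{F'}$ of a principal divisor on an integral curve in $X$ has the form (5.1), because $\Delta$ permutes the components of the pulled-back curve transitively. So pull-back defines a homomorphism
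$$\mathrm{CH}_0(X)\to Z_0(Y_{F'})^\Delta/\mathrm{Rel}(F').$$

Consider two consecutive fields $E\subset E((\pi))$ in the tower. Let $\mathrm{sp}:Z_0(Y_{E((\pi))})\to Z_0(Y_E)$ send a closed point to the divisor of $\pi$ on its closure in $Y_{E[[\pi]]}$. This map is $\Delta$-equivariant.

**Lemma 5.1.** *The map $\mathrm{sp}$ sends $\mathrm{Rel}(E((\pi)))$ into $\mathrm{Rel}(E)$.*

*Proof.* Take $(H,C,f)$ as in (5.1), over $E((\pi))$. Let $S$ be the normalization of the closure of $C$ in $Y_{E[[\pi]]}$. It is a normal excellent scheme of dimension two, finite over that closure, and $H$ acts on it.

For a prime divisor $Z\subset S$ with valuation $v$, consider the tame symbol
$$f_Z=(-1)^{v(f)v(\pi)}\,f^{v(\pi)}\pi^{-v(f)}\big|_Z .$$
The Gersten sequence for Milnor K-theory on an excellent scheme is a complex [Ka]. Applied to the symbol $\{f,\pi\}$, this says that $\sum_Z\operatorname{div}_Z(f_Z)=0$ as a zero-cycle on $S$.

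Push this identity forward to $Y_E$. The horizontal divisors have $v(\pi)=0$, and together they contribute $-\mathrm{sp}(\operatorname{div}_Cf)$. Hence
$$\mathrm{sp}(\operatorname{div}_Cf)=\sum_{Z\text{ vertical}}\operatorname{div}_{\bar Z}\big(N_{Z/\bar Z}f_Z\big),$$
where $\bar Z\subset Y_E$ is the image of $Z$.

The group $H$ multiplies both $f$ and $\pi$ by constants in $k^\times$. So $h(f_Z)\in k^\times f_{hZ}$ for all $h\in H$. Group the vertical divisors into $H$-orbits and sum over $\Delta/H$. The orbit of $Z$ then contributes the cycle (5.1) attached to $(H_Z,\bar Z,N_{Z/\bar Z}f_Z)$, where $H_Z$ is the stabilizer of $Z$ in $H$. ∎

Applying the lemma $r$ times gives a homomorphism
$$\rho:\mathrm{CH}_0(X)\to Z_0(Y)^G/\mathrm{Rel}(k).$$

By (4.1), the group $W_\mu^\perp$ fixes a point $y_\mu\in Y(k)$, and it is the full stabilizer of that point. The orbit $Gy_\mu\subset Y(F')$ descends to a closed point of $X$ with residue field $L_{W_\mu}$. Points of $Y(k)$ specialize to themselves. Hence
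$$\rho([\mu])=\text{the class of the orbit }Gy_\mu.\tag{5.2}$$

### 5.2. Stabilizers on a connected curve

The following proposition is the source of the torsion.

**Proposition 5.2.** *Let a subgroup $H\subset G$ act on a smooth connected projective curve $C$ over $k$, and let $\nu:C\to Y$ be an $H$-equivariant morphism. Then those stabilizers $H_x$, for $x\in C(k)$, that are special all have the same type.*

*Proof.* Let $H_0$ be the kernel of the action of $H$ on $C$. Put
$$B=H_0^\perp,\qquad R=H_0\cap B,\qquad P=R\cap H^\perp .$$
Thus $R$ is the radical of $\omega$ on both $H_0$ and $B$. None of these groups depends on a point of $C$.

*Step 1: a lower bound for $[B:R]$.* The operators $\Pi_g$ with $g\in R$ commute with one another, and with all $\Pi_h$ for $h\in H_0$. Let $U=\bigoplus U_\chi$ be the decomposition into their joint eigenspaces.

Each subspace $\nu(x)\subset U$ is $H_0$-stable, so it is the direct sum of the $H_0$-stable subspaces $\nu(x)\cap U_\chi$. The dimensions $d_\chi$ of these subspaces are multiples of $i(H_0)$. They are upper semicontinuous in $x$ and have constant sum. Since $C$ is connected, they do not depend on $x$.

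For $h\in H$, the operator $\Pi_h$ carries $\nu(x)\cap U_\chi$ onto $\nu(hx)\cap U_{\chi'}$, where $\chi'=\chi\cdot\psi(\omega(\cdot,h))|_R$. So $d_\chi=d_{\chi'}$. The characters $\omega(\cdot,h)|_R$, for $h\in H$, form a group of order $[R:P]$. At least that many of the $d_\chi$ are therefore nonzero, and
$$d\ge[R:P]\;i(H_0).$$
Since $i(H_0)^2=n^2/(|B|\,|R|)$, this is equivalent to
$$[B:R]\ge(m/|P|)^2.\tag{5.3}$$

*Step 2: the shape of a special stabilizer.* Suppose that $H_x=W^\perp$, with $W$ isotropic of order $m$. From $H_0\subset H_x\subset H$ we get $H^\perp\subset W\subset B$. In particular $P\subset W\cap R$.

The group $H_x/H_0$ acts faithfully on the tangent line at $x$, so it is cyclic. Its dual $B/W$ is cyclic too. Let $u$ be any element with $B=W+\langle u\rangle$.

As $W$ is isotropic, we have $W\cap R=W\cap u^\perp$. So $W/(W\cap R)$ is cyclic, of order $s=m/|W\cap R|$. The element $su$ is orthogonal to $W$ and to $u$, so it lies in $R$. Hence
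$$[B:R]\le s^2=\big(m/|W\cap R|\big)^2 .$$
Comparing with (5.3), we conclude that
$$W\cap u^\perp=W\cap R=P.\tag{5.4}$$

*Step 3: comparing two special stabilizers.* Let $W^\perp$ and $W'^\perp$ be special stabilizers. If $B=W$, then $W'=W$, so assume that $B\neq W$. Then $B/W$ and $B/W'$ are nontrivial cyclic $p$-groups. Choose $u\in B$ outside the two proper subgroups $W+pB$ and $W'+pB$. It generates both quotients, so (5.4) holds for both $W$ and $W'$.

We have $P\subset W,W'\subset B\subset P^\perp$. Passing to the symplectic module $P^\perp/P$ does not change the types of $W$ and $W'$. So we may assume $P=0$.

By (5.4), the map $\omega(\cdot,u)$ is now injective on $W$ and on $W'$. These groups are therefore cyclic of the same order $s$, and they have generators $w$ and $w'$ with
$$\omega(w,u)=\omega(w',u)=1/s .$$
The order $q$ of $u$ is a multiple of $s$.

Since $B=W+\langle u\rangle$ and $W\cap u^\perp=0$, we have $B\cap u^\perp=\langle u\rangle$. So $w'-w$ lies in $\langle u\rangle$. It is killed by $s$, so $w'-w=j(q/s)u$ for some integer $j$. This means that $w'=\tau_u^j(w)$. Thus an isometry carries $W$ to $W'$, and their types agree. ∎

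### 5.3. Proof of Theorem B

The group $Z_0(Y)^G$ is free on the $G$-orbits in $Y(k)$. For a partition $\mu$, define
$$\phi_\mu:Z_0(Y)^G\to\mathbb F_p$$
by sending an orbit to $1$ if its stabilizer is special of type $\mu$, and to $0$ otherwise.

Suppose that a subgroup $H\subset G$ fixes $y\in Y(k)$. By (4.1), either $H$ is special and equal to the stabilizer of $y$, or $pm$ divides $[G:H]$. It follows that
$$\phi_\mu\Big(\sum_{g\in G/H}gy\Big)=\begin{cases}1&\text{if $H$ is special of type }\mu,\\0&\text{otherwise.}\end{cases}\tag{5.5}$$

We claim that $\phi_\mu$ vanishes on $\mathrm{Rel}(k)$. The group $\Delta$ acts on $Y$ through $G$. So each generator of $\mathrm{Rel}(k)$ is an integer multiple of a cycle
$$z=\sum_{g\in G/H}g_*\nu_*\operatorname{div}(f)=\sum_{x\in C(k)/H}\operatorname{ord}_x(f)\sum_{g\in G/H_x}g\,\nu(x).$$
Here $H\subset G$, the map $\nu:C\to Y$ is the normalization of an $H$-stable integral curve, and $\operatorname{div}(f)$ is $H$-invariant.

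By (5.5), $\phi_\mu(z)$ is the sum of $\operatorname{ord}_x(f)$ over those $x\in C(k)/H$ for which $H_x$ is special of type $\mu$. By Proposition 5.2, this sum is either empty or runs over all $x$ with $H_x$ special. In the second case,
$$\phi_\mu(z)\equiv\sum_{x\in C(k)/H}\operatorname{ord}_x(f)\,\frac{[G:H_x]}{m}=\frac{\deg z}{m}=0\pmod p .$$
This proves the claim.

We obtain homomorphisms $\phi_\mu\circ\rho:\mathrm{CH}_0(X)\to\mathbb F_p$. By (5.2), $\phi_\mu\rho([\mu'])$ is $1$ if $\mu=\mu'$ and $0$ otherwise.

Fix one partition $\mu_0\subset\lambda$ of $b$. By Proposition 4.2, the group $A_0(X)$ is generated by the $N_p-1$ differences $[\mu]-[\mu_0]$ with $\mu\ne\mu_0$. These are killed by $p$, by Theorem A. The maps $\phi_\mu\rho$ show that they are linearly independent over $\mathbb F_p$. Hence
$$A_0(X)\cong(\mathbb Z/p)^{N_p-1}.$$

Finally, a closed point of degree $m$ has residue field $L_W$ for some isotropic $W$ of order $m$. Its class is $[\mu]$, where $\mu$ is the $p$-type of $\alpha$ over $L_W$. Distinct partitions give distinct classes. This proves Theorem B. ∎

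## 6. Proof of Corollary C

(1) Let $a=v_p(n)$ and $b=v_p(d)$. If $p\nmid\varepsilon$, the $p$-type of $A$ is $(a)$, so $N_p=1$. If $p\mid\varepsilon$, then $2\le b\le a-1$ and the $p$-type is $(a-1,1)$. It contains exactly two partitions of $b$, namely $(b)$ and $(b-1,1)$. The index of $A$ is $n$ by §4.1, and Theorem B gives $A_0(\mathrm{SB}_d(A))\cong\mathbb Z/\varepsilon$.

(2) Over $F(\sqrt[p]{t_1})$, the algebra $A$ is Brauer equivalent to $(\sqrt[p]{t_1},t_2)_p\otimes(t_3,t_4)_p$. Over $F(\sqrt[p]{t_3})$, it is Brauer equivalent to $(t_1,t_2)_{p^2}$. Both fields are therefore $p^2$-admissible. The field $F$ is not, because $A$ has index $p^3$. So the two closed points exist.

Extend scalars to $\mathbb C((t_1))\cdots((t_4))$. The two points remain closed points of degree $p$, and their types are $(1,1)$ and $(2)$. By Theorem B, they are not rationally equivalent over this larger field. Hence they are not rationally equivalent over $F$.

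(3) Let $X$ be the variety in (2). Let $Z\subset\mathrm{Sym}^pX$ be the open set that parametrizes $p$ distinct points. It is smooth and geometrically integral. The two closed points in (2) give $z_0,z_1\in Z(F)$.

Over $F_N=F(Z^N)$, there are $N$ tautological zero-cycles $\xi_1,\dots,\xi_N$ of degree $p$ on $X$. A regular system of parameters at a rational point of $Z^N$ gives, by successive specializations, a homomorphism $\mathrm{CH}_0(X_{F_N})\to\mathrm{CH}_0(X)$. It sends $\xi_i$ to the class of the $i$-th coordinate of that point. Taking each coordinate to be $z_0$ or $z_1$, we see that the classes $\xi_1,\dots,\xi_N$ are pairwise distinct.

Chow groups commute with directed unions of base fields. So over $F_\infty=\bigcup_NF_N$, the classes $\xi_i-\xi_1$ are infinitely many distinct elements of $A_0(X_{F_\infty})$. ∎
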